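\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathbb K}
\newcommand{\KA}{\K\langle A\rangle}
\newcommand{\M}{\mathbf M}
\newcommand{\MM}{\mathcal M}
\newcommand{\TT}{\mathcal T}
\newcommand{\TD}{\mathfrak T}
\newcommand{\Fu}{\widetilde F}

\title{The free dendriform trialgebra without trees\\[1ex]
\large La trig\`ebre dendriforme libre sans arbres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Novelli and Thibon proved that the sum of the letters of an infinite ordered
alphabet generates a free dendriform trialgebra. We derive this theorem from
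the axioms by a single induction, in which a word is cut at the first
occurrence of its greatest letter. The proof uses no trees, no Hilbert series
and no previous description of the free object.

\medskip
\noindent{\bf R\'esum\'e.}
Novelli et Thibon ont montr\'e que la somme des lettres d'un alphabet ordonn\'e
infini engendre une trig\`ebre dendriforme libre. Nous d\'eduisons ce
th\'eor\`eme des axiomes par une seule r\'ecurrence, en coupant un mot \`a la
premi\`ere occurrence de sa plus grande lettre. La preuve n'utilise ni arbres,
ni s\'erie de Hilbert, ni description pr\'ealable de l'objet libre.
\end{abstract}

\section*{Version fran\c{c}aise abr\'eg\'ee}

Soit $F$ la trig\`ebre dendriforme libre sur $x$, et soit $\varphi$ le
morphisme qui envoie $x$ sur $a_1+a_2+\cdots$. En appliquant une fois chacun
des sept axiomes, on voit que les \'el\'ements $(u\succ x)\prec v$ et
$(u\succ x)\circ w$ engendrent lin\'eairement $F$ (Lemme~\ref{span}). Dans leur
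image par $\varphi$, le facteur $x$ marque la premi\`ere occurrence de la plus
grande lettre, et celle-ci ne r\'eappara\^{\i}t que dans le second cas.
L'injectivit\'e de $\varphi$ en r\'esulte par r\'ecurrence sur le degr\'e
(Th\'eor\`eme~\ref{main}). Il faut et il suffit de disposer de $n$ lettres en
degr\'e $n$ (Proposition~\ref{finite}). La s\'erie de Hilbert et la base des
arbres plans deviennent des cons\'equences du th\'eor\`eme
(Propositions~\ref{hilbert} et~\ref{trees}).

\section{Introduction}

The free dendriform trialgebra on one generator has two well-known models. The
one of Loday and Ronco \cite[Theorem 2.6]{LR} is built on plane trees: three
products are defined recursively, and the seven axioms and the universal
property are then checked by induction. The one of Novelli and Thibon
\cite[Th\'eor\`eme 2.3]{NT} consists of noncommutative polynomials. There the
axioms are evident, and the point is to prove freeness. This is done in
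\cite{NT}, and in more detail in \cite[Section 2.4]{NT2}, by attaching a tree
to each word, showing that the sums over the fibres of this map lie in the
model, and comparing their number with the dimensions found in \cite{LR}.
Freeness also follows from that of the larger trialgebra of packed words,
established by Burgunder, Curien and Ronco \cite{BCR} through its primitive
elements, and combinatorially by Vong \cite{Vong}.

In this Note we prove the theorem of Novelli and Thibon directly. The appeal to
\cite{LR} is replaced by one application of each axiom (Lemma~\ref{span}), and
the enumeration of trees by one extraction of coefficients. No term order or
rewriting procedure is needed. The whole proof is in Section~2, which depends
on no other result. The tree basis and its enumeration are recovered afterwards,
in Section~3.

The operations on words, and the idea of factoring a word at its greatest
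letter, are those of \cite{NT}. The two kinds of elements in Lemma~\ref{span}
are modelled on the recursive expressions of trees in terms of the generator
\cite{Lod,LR,NT2}. Inductive proofs of injectivity are also known for the
realization of the dendriform operad by rational functions \cite{Cha}. What we
add is the observation that one cut suffices, and that the induction can then be
carried out on arbitrary elements of the free object, as given by its
presentation.

Throughout, $\K$ is a field of arbitrary characteristic.

\section{The trialgebra generated by the sum of the letters}

A \emph{dendriform trialgebra} is a vector space with three bilinear operations
$\prec$, $\circ$, $\succ$ such that, writing
$p\cdot q=p\prec q+p\circ q+p\succ q$,
\begin{align}
(p\prec q)\prec r&=p\prec(q\cdot r),\tag{T1}\\
(p\succ q)\prec r&=p\succ(q\prec r),\tag{T2}\\
(p\cdot q)\succ r&=p\succ(q\succ r),\tag{T3}\\
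(p\succ q)\circ r&=p\succ(q\circ r),\tag{T4}\\
(p\prec q)\circ r&=p\circ(q\succ r),\tag{T5}\\
(p\circ q)\prec r&=p\circ(q\prec r),\tag{T6}\\
(p\circ q)\circ r&=p\circ(q\circ r).\tag{T7}
\end{align}
The sum of these identities is the associativity of $\cdot$.

Fix letters $a_1<a_2<\cdots$, forming an alphabet $A$. As in \cite{NT}, $\KA$ is
the projective limit of the algebras $\K\langle a_1,\dots,a_m\rangle$, and
$\KA^+$ is its subspace of elements without constant term. For $f\in\KA$ and
$m\ge1$, let $f|_m$ be the part of $f$ supported by the words whose greatest
letter is $a_m$. Let $f|_{<m}$ be the part supported by the words on
$a_1,\dots,a_{m-1}$, including the empty word $1$. Both are ordinary
polynomials, and an element $f$ of $\KA^+$ is determined by the $f|_m$.

\begin{definition}[\cite{NT}]
For $f,g\in\KA^+$, define $f\prec g$, $f\circ g$ and $f\succ g$ in $\KA^+$ by
\begin{equation}\label{ops}
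(f\prec g)|_m=f|_m\;g|_{<m},\qquad
(f\circ g)|_m=f|_m\;g|_m,\qquad
(f\succ g)|_m=f|_{<m}\;g|_m .
\end{equation}
\end{definition}

On two nonempty words, these operations return the concatenation when the
greatest letter of the first is respectively larger than, equal to, or smaller
than that of the second, and $0$ otherwise. Their sum is the usual product.

\begin{lemma}[\cite{NT}]
With these operations, $\KA^+$ is a dendriform trialgebra.
\end{lemma}

\begin{proof}
Apply $|_m$ to (T1)--(T7), and use \eqref{ops} and
$(fg)|_{<m}=f|_{<m}\,g|_{<m}$. The two sides of each identity become the same
product $p|_\alpha\,q|_\beta\,r|_\gamma$, where each index is $m$ or ${<}m$. The
factors with index $m$ are, in the order of the axioms,
$\{p\}$, $\{q\}$, $\{r\}$, $\{q,r\}$, $\{p,r\}$, $\{p,q\}$, $\{p,q,r\}$.
\end{proof}

Let $F$ be the free dendriform trialgebra on a generator $x$, that is, the span
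of all formal expressions in $x,\prec,\circ,\succ$, modulo the axioms. The
axioms being homogeneous, $F=\bigoplus_{n\ge1}F_n$ is graded by the number of
occurrences of $x$. Let $\varphi:F\to\KA^+$ be the morphism such that
\[
\varphi(x)=\M_1=a_1+a_2+a_3+\cdots .
\]
It preserves degrees, and its image is the sub-trialgebra $\TD$ generated by
$\M_1$.

\begin{theorem}\label{main}
The map $\varphi$ is injective, so that $\TD$ is the free dendriform trialgebra
on $\M_1$. More precisely, $f\mapsto\varphi(f)|_m$ is injective on $F_n$
whenever $m\ge n\ge1$.
\end{theorem}

To allow for empty factors, put $F_0=\K1$, $\Fu=F_0\oplus F$ and $\varphi(1)=1$.
We agree that $1\succ p=p\prec1=1\cdot p=p\cdot1=p$ for $p$ in $F$ or in
$\KA^+$. This is consistent with \eqref{ops}, since $1|_{<m}=1$.

\begin{lemma}\label{span}
The space $F$ is spanned by the elements
\[
(u\succ x)\prec v\quad\text{and}\quad(u\succ x)\circ w,
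\qquad u,v\in\Fu,\quad w\in F.
\]
\end{lemma}

\begin{proof}
Let $V$ be their span, let $\ell=u\succ x$, and let $p\in F$. By (T3),
$p\succ\ell=(p\cdot u)\succ x$ has the same form as $\ell$. The six other axioms
read
\begin{align*}
p\succ(\ell\prec v)&=(p\succ\ell)\prec v,&
p\succ(\ell\circ w)&=(p\succ\ell)\circ w,\\
(\ell\prec v)\prec p&=\ell\prec(v\cdot p),&
(\ell\circ w)\prec p&=\ell\circ(w\prec p),\\
(\ell\prec v)\circ p&=\ell\circ(v\succ p),&
(\ell\circ w)\circ p&=\ell\circ(w\circ p).
\end{align*}
(When $u=1$ or $v=1$, the corresponding identities hold by convention.) All the
right-hand sides are in $V$, so $V$ is closed under the three operations. As it
contains $x=(1\succ x)\prec1$, it is equal to $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\varphi$ preserves degrees, it is enough to prove the second assertion.
Assume it in all degrees $d$ with $1\le d<n$, and let $m\ge n$. Then
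$f\mapsto\varphi(f)|_{<m}$ is injective on $F_d$ for $0\le d<n$. This is clear
for $d=0$; otherwise $\varphi(f)|_{<m}$ determines $\varphi(f)|_{m-1}$, and
$m-1\ge d$. Hence, if $(u_i)$ is a homogeneous basis of
$F_0\oplus\cdots\oplus F_{n-1}$, the polynomials $U_i=\varphi(u_i)|_{<m}$ are
linearly independent.

Let $f\in F_n$. By Lemma~\ref{span},
\begin{equation}\label{dec}
f=\sum_i\bigl((u_i\succ x)\prec v_i+(u_i\succ x)\circ w_i\bigr),
\end{equation}
with $v_i\in\Fu$ and $w_i\in F$ homogeneous of degree $n-1-\deg u_i$ (so that
$w_i=0$ if this degree is $0$). Since $\M_1|_m=a_m$, the rules \eqref{ops} give
\begin{equation}\label{cut}
\varphi(f)|_m=\sum_iU_i\,a_m\,R_i,
\qquad R_i=\varphi(v_i)|_{<m}+\varphi(w_i)|_m .
\end{equation}
Suppose that $\varphi(f)|_m=0$. The $U_i$ do not involve $a_m$, so the displayed
$a_m$ is the first one in each word of \eqref{cut}. For any word $t$, collecting
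the words in which the first $a_m$ is followed by exactly $t$ therefore gives
$\sum_i\langle R_i,t\rangle\,U_i=0$, where $\langle R_i,t\rangle$ is the
coefficient of $t$ in $R_i$. By independence, every $R_i$ is zero. The two terms
of $R_i$ vanish separately, as the words of the first avoid $a_m$ and those of
the second contain it. By induction, $v_i=w_i=0$ for all $i$, and so $f=0$.
\end{proof}

\section{Finite alphabets and plane trees}

The precise form of Theorem~\ref{main} tells how many letters are needed in a
given degree.

\begin{proposition}\label{finite}
The map $\varphi$, followed by restriction to the alphabet $\{a_1,\dots,a_m\}$,
is injective on $F_n$ if and only if $m\ge n$.
\end{proposition}

\begin{proof}
The restriction of $\varphi(f)$ determines $\varphi(f)|_m$, so the condition is
sufficient. Now put $c_1=x$ and $c_{k+1}=c_k\succ x$. Then $\varphi(c_n)$ is the
sum of the strictly increasing words of length $n$. Thus $c_n\ne0$, while the
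restriction of $\varphi(c_n)$ to fewer than $n$ letters is zero.
\end{proof}

The Hilbert series computed in \cite{LR}, on which the proof of \cite{NT} rests,
is now a consequence.

\begin{proposition}\label{hilbert}
The linear map $(\Fu\otimes\Fu)\oplus(\Fu\otimes F)\to F$ given on the two
summands by $u\otimes v\mapsto(u\succ x)\prec v$ and
$u\otimes w\mapsto(u\succ x)\circ w$ is bijective. The Hilbert series of $\Fu$ is
\[
S=\frac{1+z-\sqrt{1-6z+z^2}}{4z}=1+z+3z^2+11z^3+45z^4+\cdots .
\]
\end{proposition}

\begin{proof}
The map is homogeneous of degree one. It is onto by Lemma~\ref{span}. It is
injective because, as shown above, $f=0$ in \eqref{dec} forces $v_i=w_i=0$.
Thus $S-1=zS^2+zS(S-1)$, and the formula is the only power series solution of
this equation.
\end{proof}

The basis of \cite{NT} is obtained in the same way. A \emph{plane tree} is either
a leaf or an ordered list $(T_0,\dots,T_k)$ of plane trees, with $k\ge1$. The
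tree $\TT(s)$ of a word $s$ is the leaf if $s$ is empty. Otherwise it is
$(\TT(s_0),\dots,\TT(s_k))$, where $s=s_0as_1\cdots as_k$ displays all the
occurrences of the greatest letter $a$. Let $\MM_T$ be the sum of the words
whose tree is $T$.

\begin{proposition}[\cite{NT}]\label{trees}
For $n\ge1$, the $\MM_T$, where $T$ has $n+1$ leaves, form a basis of the
component of degree $n$ of $\TD$.
\end{proposition}

\begin{proof}
For the leaf, $\MM_T=1$. Cutting words at the first occurrence of their greatest
letter gives
\begin{align*}
\MM_{(T_0,T_1)}&=(\MM_{T_0}\succ\M_1)\prec\MM_{T_1},\\
\MM_{(T_0,\dots,T_k)}&=(\MM_{T_0}\succ\M_1)\circ\MM_{(T_1,\dots,T_k)}
\qquad(k\ge2).
\end{align*}
On the right, every pair of trees occurs exactly once in the first line, and
every pair whose second member is not a leaf occurs exactly once in the second.
By induction on $n$, the $\MM_T$ of degree $n$ are therefore the images of a
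basis under the bijection of Proposition~\ref{hilbert}, followed by $\varphi$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BCR} E. Burgunder, P.-L. Curien, M. Ronco,
Free algebraic structures on the permutohedra, arXiv:1503.08995.

\bibitem{Cha} F. Chapoton,
The anticyclic operad of moulds, arXiv:math/0609436.

\bibitem{Lod} J.-L. Loday,
Dialgebras, in: Dialgebras and related operads,
Lecture Notes in Math. 1763, Springer, 2001, 7--66.

\bibitem{LR} J.-L. Loday, M. O. Ronco,
Trialgebras and families of polytopes,
Contemp. Math. 346 (2004), 369--398.

\bibitem{NT} J.-C. Novelli, J.-Y. Thibon,
Construction de trig\`ebres dendriformes,
C. R. Math. Acad. Sci. Paris 342 (2006), 365--369; arXiv:math/0510218.

\bibitem{NT2} J.-C. Novelli, J.-Y. Thibon,
Hopf algebras and dendriform structures arising from parking functions,
Fund. Math. 193 (2007), 189--241; arXiv:math/0511200.

\bibitem{Vong} V. Vong,
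On (non-) freeness of some tridendriform algebras,
FPSAC 2016, DMTCS Proc. BC (2016), 1183--1194.

\end{thebibliography}
\end{document}
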